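\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Small area deformations without Floer homology]{Topological entropy under small area deformations: a proof without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves, Meiwes and Sohn showed that the topological entropy of a Hamiltonian diffeomorphism of a closed surface can drop only slightly under an area-preserving deformation supported in disjoint disks of small area. We give a short proof, which uses neither Floer homology nor spectral invariants and applies to every area-preserving diffeomorphism of a closed oriented surface. The deformation becomes Hofer-small once the disks are enlarged, and the enlargement is needed only near finitely many points in the domain of a Cauchy--Riemann equation, where it costs almost no energy.
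\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a direct proof of the main theorem of \cite{AMS}, on the behaviour of the topological entropy $\htop$ under deformations supported in small disks. We first fix some terminology.

Throughout, $\Sigma$ is a closed connected surface, $\omega$ is an area form with $\int_\Sigma\omega=1$, and all maps are $C^\infty$. Hamiltonian vector fields are defined by $\omega(\cdot,X_H)=dH$, and $\phi^t_H$ is the flow of $X_H$. We call an area-preserving diffeomorphism \textbf{$A$-supported} if its support lies in a finite union of pairwise disjoint open disks, each of area less than $A$. The number and the shapes of the disks are arbitrary.

\begin{TheoremX}\label{thm:A}
Let $\phi$ be a diffeomorphism of $\Sigma$ that preserves the measure $|\omega|$. For every $\varepsilon>0$ there is $A=A(\phi,\varepsilon)>0$ such that every $A$-supported $\psi$ satisfies
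\[
\htop(\psi\circ\phi)>\htop(\phi)-\varepsilon .
\]
\end{TheoremX}

\begin{rem}
For Hamiltonian $\phi$ this is the main theorem of \cite{AMS}. There it is deduced from braid stability for the PSS-image spectral distance of Connery-Grigg \cite{CG}. We bypass that distance, and we do not reprove the results of \cite{AMS} about it.
\end{rem}

\subsection{Braids and area-preserving diffeomorphisms}

Let $g$ be a diffeomorphism of $\Sigma$ and $Q$ a non-empty finite invariant set. Write $\Gamma(g,Q)$ for the exponential growth rate of word length under the action of $g$ on $\pi_1(\Sigma\setminus Q)$. It is known that these numbers approximate $\htop(g)$ from below, see Section~\ref{sec:braids}. Theorem~\ref{thm:A} therefore reduces to the following statement. As usual, a fixed point is non-degenerate if $1$ is not an eigenvalue of the derivative there.

\begin{TheoremX}\label{thm:B}
Let $F$ be a diffeomorphism with $F^*\omega=\omega$, and let $Y$ be a non-empty finite set of non-degenerate fixed points of $F$. There is $\hbar>0$ with the following property. If $\psi_1,\dots,\psi_k$ are $A$-supported and $20kA\le\hbar$, then
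\[
\htop(F\psi_k\cdots\psi_1)\ge\Gamma(F,Y).
\]
\end{TheoremX}

The proof has three steps.

\emph{Enlarging the disks.} An $A$-supported map may have very large Hofer norm. But we can add as much area as we like to each disk, away from the support. For the new area form, a trick of Sikorav generates the same map by a Hamiltonian bounded by $2A$.

\emph{Holomorphic tori.} Each point of $Y$ gives a constant solution of a Cauchy--Riemann equation on a long torus. We follow this solution while the maps $\psi_j$ are switched on along thin slits. The new area forms are needed only at the tips of the slits. A logarithmic cut-off shows that changing the form there has a negligible effect on the energy, so the solution survives.

\emph{Colliding strands.} As the torus gets longer we obtain disjoint half-cylinders, which carry the braid of $Y$ to fixed points of the deformed map. Some of them may have the same limit. In that case two strands are parallel, and one of them can be erased without changing $\Gamma$.

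No gluing theorem, product structure or generic almost complex structure is used, and all genera are treated at once. Apart from the theorems of Moser and Smale on area forms and disks, the results we quote are listed in Section~\ref{sec:background}. None of them concerns Hofer-small or $A$-supported perturbations.

\subsection{Related developments}

Alves and Meiwes \cite{AM} proved that braids are stable in the Hofer metric and deduced that $\htop$ is lower semicontinuous in that metric. We use their approximation theorem for the entropy, and their idea of obtaining braid isotopies from positivity of intersections. Hutchings \cite{Hut} extended braid stability to area-preserving maps by deforming trivial cylinders in the mapping torus, and our second step is close to his method. Following solutions below an energy threshold goes back to Gromov, Chekanov and Oh \cite{Gro,Che,Oh}. Intersection numbers of tori are used to prove disjointness in \cite{AMS} as well. Colliding strands are avoided in \cite{AMS,Hut,Gru} by determinant or parity arguments, whereas we allow them.

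The commutator identity in Lemma~\ref{lem:sikorav} is Sikorav's trick \cite{Sik}; see also \cite[Section 5.6]{HZ} and \cite{BIP}. Enlarging a disk is akin to the symplectic contraction principle \cite{Pol}, which \cite{AMS} applies to spectral invariants. What appears to be new here is the use of the enlarged form only near points of the domain (Lemma~\ref{lem:gap}), and the treatment of collisions (Proposition~\ref{prop:collide}).

\section{Background}\label{sec:background}

\subsection{Braids and topological entropy}\label{sec:braids}

The number $\Gamma(g,Q)$ is invariant under conjugation and under isotopy relative to $Q$, and $\Gamma(g^k,Q)=k\,\Gamma(g,Q)$. We need four more facts. In them, $g$ is an orientation-preserving diffeomorphism of $\Sigma$.

\begin{itemize}
\item[(E1)] $\Gamma(g,Q)\le\htop(g)$ \cite{Bow}.
\item[(E2)] $\Gamma(g,Q)$ is the logarithm of the largest dilatation of a pseudo-Anosov component in the Nielsen--Thurston form of $g|_{\Sigma\setminus Q}$. It is $0$ if there is no such component \cite{FLP}.
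\item[(E3)] If $\htop(g)>0$ and $\varepsilon>0$, then $g$ has a hyperbolic periodic orbit $Q$ with $\Gamma(g,Q)>\htop(g)-\varepsilon$ \cite[Theorem B.1]{AM}.
\item[(E4)] $\htop$ is upper semicontinuous in the $C^\infty$-topology \cite{Yom,New}.
\end{itemize}

Let $F^*\omega=\omega$. The mapping torus $M_F$ is the quotient of $\R\times\Sigma$ by $(t+1,x)\sim(t,F(x))$, and it fibres over $S^1=\R/\Z$. Its sections are the paths $x:\R\to\Sigma$ with $F(x(t+1))=x(t)$. A \textbf{braid} $\beta$ is a non-empty finite set of pairwise disjoint sections, called strands.

Choose a vector field on $M_F$ that lifts $\partial_t$ and is tangent to the strands. Its return map $g$ on the fibre $t=0$ fixes the set $Q$ of initial points of the strands, and we put $\Gamma(\beta)=\Gamma(g,Q)$. The admissible vector fields form a convex set, so this does not depend on the choice. By isotopy extension it is invariant under isotopies of braids. A finite set $Y$ of fixed points of $F$ defines a braid $\beta_Y$ of constant sections, and $\Gamma(\beta_Y)=\Gamma(F,Y)$.

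Two strands are \textbf{parallel} if they bound an embedded annulus in $M_F$ that is transverse to the fibres, meets each fibre in an arc, and misses the other strands.

\begin{lem}\label{lem:parallel}
Erasing one of two parallel strands does not change $\Gamma$.
\end{lem}

\begin{proof}
Choose the vector field tangent also to the boundary of a thin neighbourhood of the annulus. Then $g$ preserves a closed disk $\Delta$ containing exactly two points of $Q$. A disk with one or two punctures carries no pseudo-Anosov map. So, both before and after erasing the strand, the pseudo-Anosov components are those of $g$ on $\Sigma\setminus(Q\cup\Delta)$. Now apply (E2).
\end{proof}

\subsection{Holomorphic sections}

Fix a smooth family $J_t$ of complex structures on $\Sigma$, compatible with the orientation, with $J_{t+1}=F^*J_t$. Let $d_t$ and $\exp^t$ be the distance and the exponential map of the metric $|v|^2=\omega(v,J_tv)$.

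We consider maps $u(s,t)\in\Sigma$ with $F(u(s,t+1))=u(s,t)$, where $s$ ranges over an interval or a circle $I$. These are the sections of $I\times M_F\to I\times S^1$. Given vector fields $V,W$ on $\Sigma$ that depend on $(s,t)\in I\times[0,1]$ and vanish for $t$ near $0$ and $1$, we study the equation
\begin{equation}\label{eq:CR}
\partial_su-V+J_t(\partial_tu-W)=0 .
\end{equation}
The energy of a solution is $\int|\partial_su-V|^2\,ds\,dt$, taken over $I\times[0,1]$. When $V=W=0$ we call $u$ \textbf{holomorphic}, and the energy is then $\int u^*\omega$. We use the following standard facts; for the first two, and for the Fredholm theory of \eqref{eq:CR}, see \cite{MS}.

\begin{itemize}
\item[(H1)] \emph{Compactness.} Take a sequence of solutions with bounded energy, whose coefficients are bounded in $C^\infty$. Then a subsequence converges in $C^\infty_{\rm loc}$, or rescaling produces a non-constant holomorphic sphere in a fibre. Such a sphere covers $\Sigma$, so it carries at least the area of the fibre.

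\item[(H2)] \emph{Positivity of intersections.} Graphs of solutions are pseudoholomorphic for the almost complex structure on $I\times M_F$ that equals $J_t$ on the fibres and sends $\partial_s+V$ to $\partial_t+W$. Hence interior intersections of two distinct graphs are isolated and have positive index.

\item[(H3)] \emph{Invariance of the mod $2$ degree} \cite{Sm65}. Consider a smooth family, parametrized by $\ell\in[\ell_0,\ell_1]$, of Fredholm sections of index $0$ of a Banach bundle. Let $\cM$ be a compact and open subset of the parametrized zero set. If $\cM$ has exactly one point with $\ell=\ell_0$, and the linearization there is invertible, then $\cM$ has a point with $\ell=\ell_1$. (Otherwise a generic finite-dimensional perturbation near $\cM$ would give a compact $1$-manifold with one boundary point.)

\item[(H4)] \emph{Asymptotics.} Suppose that all fixed points of $F$ are non-degenerate. A holomorphic section $u$ of finite energy over $[0,\infty)\times S^1$ converges, as $s\to\infty$, to a fixed point $z$. Write $u=\exp^t_zU$ for large $s$. If $u'=\exp^t_zU'$ is a different such section with the same limit, then there are $\lambda<0$ and a non-zero solution $v:\R\to T_z\Sigma$ of $J_t(z)\dot v=-\lambda v$ such that
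\[
e^{-\lambda s}\big(U'(s,t)-U(s,t)\big)\longrightarrow v(t)
\]
uniformly in $t\in[0,1]$. This is the leading term in Siefring's formula \cite[Theorem 2.2]{Sie}, for the stable Hamiltonian structure $(dt,\omega)$ on $M_F$.
\end{itemize}

\subsection{The energy threshold}

Let $F$ and $Y$ be as in Theorem~\ref{thm:B}. Choose $r>0$ so small that the tubes
\[
N_y=\{(t,x): d_t(x,y)\le r\}\subset M_F,\qquad y\in Y,
\]
are pairwise disjoint disk bundles, and that $y$ is the only fixed point of $F$ in $\{d_0(\cdot,y)\le r\}$. The next lemma defines the constant $\hbar$ of Theorem~\ref{thm:B}.

\begin{lem}\label{lem:hbar}
There is $\hbar\in(0,1/6]$ with the following property. If $u$ is a holomorphic section over $[-1,1]\times S^1$ of energy at most $\hbar$, and $d_0(u(0,0),y)\le r$ for some $y\in Y$, then $d_t(u(0,t),y)<r$ for all $t$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples, for one $y$, whose energies tend to $0$. By (H1) a subsequence converges to a constant section. Its value is a fixed point within distance $r$ of $y$, hence is $y$. This is a contradiction.
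\end{proof}

\section{Proof of the main theorems}

We keep $F$, $Y$, $J_t$, $r$ and $\hbar$ as above. Sections~\ref{sec:enlarge}--\ref{sec:tori} are devoted to the following proposition.

\begin{prop}\label{prop:half}
Let $\psi_1,\dots,\psi_m$ be $A$-supported, each of them in a family of disks of total area at most $2/3$. Let $P$ be a Hamiltonian with $\int_0^1\max|P_t|\,dt\le A$, and assume $(8m+4)A\le\hbar$. Then there are a Hamiltonian $H$, vanishing for $t$ near $0$ and $1$, with $\phi_H^1=\psi_m\cdots\psi_1\phi^1_P$, and finite energy solutions $u_y$, $y\in Y$, of
\begin{equation}\label{eq:floer}
\partial_su+J_t(\partial_tu-X_H)=0
\end{equation}
over a positive half-cylinder, such that their graphs are pairwise disjoint and the braids $\{u_y(s,\cdot)\}_{y\in Y}$ are isotopic to $\beta_Y$.
\end{prop}

The term $P$ will only serve to make fixed points non-degenerate. Fix a smooth non-decreasing function $\alpha:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

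\subsection{Enlarging the disks}\label{sec:enlarge}

\begin{lem}\label{lem:sikorav}
Let $\psi$ be area-preserving and supported in a finite disjoint union $\mathcal D$ of open disks, each of area less than $A$. There are
\begin{itemize}
\item compact sets $B'\subset B\subset\Lambda\subset\mathcal D$, where $B$ is a finite disjoint union of closed disks and $B'$ lies in its interior,
\item an area form $\omega+\sigma$, where $\sigma$ is supported in $\Lambda$ and vanishes on $B$,
\item functions $K_{a,t}$ and $G_{a,t}$ supported in $\Lambda$, smooth in $(a,t)\in[0,1]\times\R$ and zero for $t\notin[0,2]$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(i)] $G_{0,t}=0$, while $G_{1,t}$ is supported in $B'$ and generates $\psi$.
\item[(ii)] With Hamiltonian vector fields taken for $\omega+\sigma$, the curvature
\[
R=\partial_aG-\partial_tK+(\omega+\sigma)(X_K,X_G)
\]
satisfies $\int_\R\max_\Sigma|R_{a,t}|\,dt\le2A$ for every $a$.
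\end{enumerate}
\end{lem}

\begin{proof}
We work in one disk $D$ of $\mathcal D$ and add up the results at the end. By the theorems of Smale and Moser \cite{Sm59,Mos}, $\psi|_D=g_1$ for the flow $g_t$ of a Hamiltonian $q_t$ supported in a compact set $B'\subset D$. Choose a closed disk $B\subset D$ containing $B'$ in its interior. Since $B$ has area less than $A$, it admits a symplectic embedding into $(0,1)\times(-A/2,A/2)$. Extend this embedding to a diffeomorphism
\[
D\cong S:=\R\times(-A/2,A/2).
\]
We now use the form $dx\wedge dy$ on $S$. It agrees with $\omega$ on $B$ and has infinite area.

Choose an integer $N\ge1$ with $\max|q|\le NA$. Let $h$ be a compactly supported function on $S$ with $|h|\le A/2$ and $h=-y$ near $B+[0,N]\times\{0\}$. Let $T^a$ be its flow and $T=T^1$. The sets $T^j(B)$, $0\le j\le N$, are disjoint translates of $B$. For $g$ supported in $B$ write $g^{(j)}=T^jgT^{-j}$; such maps commute for distinct $j\in\{0,\dots,N\}$. For $a,t\in[0,1]$ put
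\[
b_t=\prod_{j=0}^{N-1}\big(g_{t(N-j)/N}\big)^{(j)},\qquad
c_{a,t}=\prod_{j=1}^{N}\big(g_{t(N-j+a)/N}\;g_{t(N-j)/N}^{-1}\big)^{(j)} .
\]
Comparing factors gives $c_{1,t}\,b_t=g_t\,Tb_tT^{-1}$. Therefore the family
\[
\theta_{a,t}=c_{a,t}\circ\big(b_tT^ab_t^{-1}\big)\circ T^{-a}
\]
satisfies $\theta_{0,t}=\theta_{a,0}=\id$ and $\theta_{1,t}=g_t$. As paths in $a$, its three factors are generated by Hamiltonians bounded by $\max|q|/N$, $A/2$ and $A/2$. For the first bound, note that the $N$ factors of $c_{a,t}$ have disjoint supports.

Let $\widetilde K$ and $G$ be the compactly supported Hamiltonians that generate $\theta_{a,\alpha(t)}$ in the $a$- and $t$-directions. Then $|\widetilde K|\le2A$, and (i) holds. Moreover $\widetilde K=0$ for $t\le0$, and $G=0$ for $t\notin[0,1]$. Equality of mixed partial derivatives gives
\[
\partial_aX_G-\partial_tX_{\widetilde K}+[X_{\widetilde K},X_G]=0 .
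\]
So the curvature of $(\widetilde K,G)$ is constant on $S$, and it vanishes because its support is compact. Put $K=(1-\alpha(t-1))\widetilde K$. The curvature of $(K,G)$ is then $R=\alpha'(t-1)\widetilde K$.

All these functions are supported in one compact subset of $D$. Take a cut-off function $\zeta$ with compact support in $D$ that equals $1$ near this subset and near $B$. Put $\sigma=\zeta\,(dx\wedge dy-\omega)$ and $\Lambda=\operatorname{supp}\zeta$. After summing over the disks we still have $|\widetilde K|\le2A$, since the supports are disjoint. This gives (ii).
\end{proof}

\subsection{The perturbed equation and its energy}\label{sec:energy}

Apply Lemma~\ref{lem:sikorav} to each $\psi_j$ in Proposition~\ref{prop:half}, and denote the resulting data by $B_j',B_j,\Lambda_j,\sigma_j,K^j,G^j,R^j$. Each $\Lambda_j$ has $\omega$-area at most $2/3$. Divide $[0,1]$ into consecutive intervals $I_0,\dots,I_m$ of length $2\varrho=1/(m+1)$, with midpoints $t_j$. After reparametrizing time, $P_t$ vanishes unless $t$ lies in a compact subset of the interior of $I_0$.

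Let $0<\delta<\varrho/4$, to be fixed in Lemma~\ref{lem:gap}. Our domain is the torus $\R/L\Z\times S^1$ with $L\ge10$. The equation depends on a parameter $\ell\in[2,L-2]$ through the function
\[
a(s)=\alpha\Big(\frac{s-2}{\delta}\Big)\,\alpha\Big(\frac{\ell-s}{\delta}\Big),\qquad s\in[0,L],
\]
which satisfies $\int|a'|\,ds\le2$. For $t\in[0,1]$ define
\[
\cK=a'(s)\sum_{j=1}^mK^j_{a(s),(t-t_j)/\delta},\qquad
\cG=a(s)P_t+\frac1\delta\sum_{j=1}^mG^j_{a(s),(t-t_j)/\delta}.
\]
The $j$-th summands live on the slit $[2,\ell]\times[t_j,t_j+2\delta]$.

Next we enlarge the area form near the tips of the slits. Let $\chi:\R^2\to[0,1]$ be smooth, equal to $1$ for $|z|\le3\delta$, and supported in $\{|z|<\varrho\}$. We choose it so that
\begin{equation}\label{eq:log}
\|d\chi\|_{L^2}\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}
This is achieved by smoothing the usual logarithmic cut-off $\log(\varrho/|z|)/\log(\varrho/3\delta)$, whose Dirichlet integral over $\{3\delta\le|z|\le\varrho\}$ is $2\pi/\log(\varrho/3\delta)$. Put
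\[
\chi_j=1-\big(1-\chi(s-2,t-t_j)\big)\big(1-\chi(s-\ell,t-t_j)\big),\qquad
\omega_{s,t}=\omega+\sum_{j=1}^m\chi_j(s,t)\,\sigma_j .
\]
Then $\|d\chi_j\|_{L^2}\le2\|d\chi\|_{L^2}$, and $\chi_j$ is supported where $t$ is interior to $I_j$. So each $\omega_{s,t}$ is a convex combination of $\omega$ and a single $\omega+\sigma_j$. In particular it is an area form, of total area at least $1/3$.

If $0<a(s)<1$, then $s$ is within $\delta$ of $2$ or of $\ell$. Otherwise $a(s)\in\{0,1\}$ and $a'(s)=0$. Together with Lemma~\ref{lem:sikorav}(i), this shows that for $j\ge1$:
\begin{equation}\label{eq:star}
\text{if $t\in I_j$ and $\chi_j(s,t)<1$, then $\cK=0$ and $\cG$ is supported in $B_j'$.}
\end{equation}

From now on, a \textbf{solution} is a solution of \eqref{eq:CR} on the torus, where $V$ and $W$ are the Hamiltonian vector fields of $\cK$ and $\cG$ with respect to $\omega_{s,t}$. We measure its energy with the same forms:
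\[
E(u)=\int e\,ds\,dt,\qquad e=\omega_{s,t}\big(\partial_su-V,\,J_t(\partial_su-V)\big)\ge0 .
\]
The following lemma is the heart of the proof.

\begin{lem}\label{lem:gap}
For $\delta$ small enough, the following holds for all $L$ and $\ell$. If a solution $u$ is homotopic to a constant section and $E(u)\le\hbar$, then $E(u)<\hbar$.
\end{lem}

\begin{proof}
By \eqref{eq:CR} we have $e=\omega_{s,t}(\partial_su-V,\partial_tu-W)$. Expanding this gives
\[
e=\omega_{s,t}(\partial_su,\partial_tu)-\partial_s(\cG\circ u)+\partial_t(\cK\circ u)+\cR\circ u,
\]
where $\cR=\partial_s\cG-\partial_t\cK+\omega_{s,t}(V,W)$. The form $\omega$ descends to a closed form on $M_F$, so $\int u^*\omega=0$ by homotopy invariance. Integrating over the torus, we get
\begin{equation}\label{eq:identity}
E(u)=\int\cR\circ u\;ds\,dt+\sum_{j=1}^m\int\chi_j\,u^*\sigma_j .
\end{equation}
For $t\in I_0$ we have $\cR=a'(s)P_t$. For $t\in I_j$ with $j\ge1$ we have $\cR=\delta^{-1}a'(s)R^j_{a(s),(t-t_j)/\delta}$, because $\omega_{s,t}=\omega+\sigma_j$ wherever $\cK\neq0$. By Lemma~\ref{lem:sikorav}(ii), the first term in \eqref{eq:identity} is at most $2A+4mA\le\hbar/2$. In view of \eqref{eq:log}, it remains to prove
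\begin{equation}\label{eq:tip}
\Big|\int\chi_j\,u^*\sigma_j\Big|\le C\,\|d\chi_j\|_{L^2}.
\end{equation}
Here and below, $C$ denotes constants that may depend on $J_t$ and on the data from Lemma~\ref{lem:sikorav}, but not on $\delta$, $L$, $\ell$ or $u$.

Let $Z=\operatorname{supp}\chi_j$. At points of $Z$ where $u\notin\Lambda_j$, the map $u$ is holomorphic and $e\,ds\wedge dt=u^*\omega$. Hence $u(Z)\setminus\Lambda_j$ has area at most $E(u)\le1/6$. The open set $\Sigma\setminus(\Lambda_j\cup u(Z))$ therefore has area at least $1/6$. Choose a smooth function $\rho:\Sigma\to[0,7]$ supported in this set with $\int\rho\,\omega=1$, and put
\[
\eta=\sigma_j-\Big(\int_\Sigma\sigma_j\Big)\rho\,\omega .
\]
Then $\int_\Sigma\eta=0$ and $\|\eta\|_{C^0}\le C$. Also $\eta=0$ on $B_j$, and $u^*\eta=u^*\sigma_j$ on $Z$.

By Hodge theory $\eta=d\mu$ with $\|\mu\|_{C^0}\le C\|\mu\|_{W^{1,4}}\le C$. On the disks of $B_j$ the form $\mu$ is closed, so there $\mu=df$ with $\|f\|_{C^1}\le C$. Subtract $d(\zeta f)$ from $\mu$, where $\zeta$ is a fixed cut-off function supported in the interior of $B_j$ and equal to $1$ near $B_j'$. We now have $d\mu=\eta$, $\|\mu\|_{C^0}\le C$, and $\mu=0$ on $B_j'$.

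Where $d\chi_j\ne0$, property \eqref{eq:star} gives $V=0$ and $\mu(W)=0$. At such points
\[
u^*\mu=\mu(\partial_su)\,ds+\mu(J_t\partial_su)\,dt,\qquad\text{and so}\qquad|u^*\mu|\le C\sqrt e .
\]
By Stokes' theorem and the Cauchy--Schwarz inequality,
\[
\Big|\int\chi_j\,u^*\sigma_j\Big|=\Big|\int d\chi_j\wedge u^*\mu\Big|\le C\,\|d\chi_j\|_{L^2}\sqrt{E(u)} .
\]
This proves \eqref{eq:tip}.
\end{proof}

We fix such a $\delta$. The coefficients of the equation are then bounded in $C^\infty$, uniformly in $L$ and $\ell$.

\subsection{Braid isotopy through holomorphic tori}\label{sec:tori}

For $y\in Y$ and fixed $L$, let $\cM_y$ be the set of pairs $(\ell,u)$, where $u$ is a solution for the parameter $\ell$ that is homotopic to the constant section $y$ and satisfies
\begin{equation}\label{eq:moduli}
E(u)\le\hbar,\qquad d_0(u(0,0),y)\le r .
\end{equation}

\begin{lem}\label{lem:exist}
The set $\cM_y$ contains a pair with $\ell=L-2$.
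\end{lem}

\begin{proof}
We apply (H3) on the Banach manifold of $W^{1,4}$-sections homotopic to $y$. The vertical tangent bundle has degree $0$ along these sections and the domain is a torus, so the index is $0$ by Riemann--Roch.

The set $\cM_y$ is compact by (H1), since a bubble would carry energy at least $1/3>\hbar$. For $|s|\le1$ we have $V=W=0$ and $\omega_{s,t}=\omega$. So Lemmas~\ref{lem:gap} and~\ref{lem:hbar} show that both inequalities in \eqref{eq:moduli} are strict on $\cM_y$. Hence $\cM_y$ is open in the set of all solutions.

For $\ell=2$ we have $a\equiv0$, so $u$ is holomorphic and $\int|\partial_su|^2=\int u^*\omega=0$. Thus $u$ is constant, and its value is $y$ by the choice of $r$. Conversely $(2,y)\in\cM_y$. The linearization at this solution is $\xi\mapsto\partial_s\xi+J_t(y)\partial_t\xi$, acting on maps to $T_y\Sigma$ with $dF_y\,\xi(s,t+1)=\xi(s,t)$. The same integral identity shows that an element of its kernel is constant. It is then fixed by $dF_y$, hence zero. So the linearization is invertible, and (H3) applies.
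\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
For each $L$ and $y$ take $(L-2,u_y^L)\in\cM_y$. By Lemma~\ref{lem:hbar} the loop $u^L_y(0,\cdot)$ lies in the tube $N_y$, so these solutions are distinct for distinct $y$. Their graphs are closed surfaces in the closed $4$-manifold $\R/L\Z\times M_F$, homotopic to the disjoint graphs of the constant sections. Their intersection numbers vanish, so they are pairwise disjoint by (H2).

Over $[-1,L-3]\times S^1$ the equation does not depend on $L$. Let $L\to\infty$. Again there are no bubbles, so along a subsequence $u^L_y$ converges in $C^\infty_{\rm loc}$ to a solution $u_y$ of finite energy over $(-1,\infty)\times S^1$. The loop $u_y(0,\cdot)$ lies in $N_y$, so the limits are distinct. An intersection of two of their graphs would be isolated and of positive index, and so would persist for large $L$. Hence the graphs are pairwise disjoint.

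It follows that the slices $\{u_y(s,\cdot)\}_{y\in Y}$, $s\ge0$, form an isotopy of braids. The slice at $s=0$ consists of one section of each disk bundle $N_y$, so it is isotopic to $\beta_Y$. Finally, for $s\ge3$ we have $a=1$ and $\omega_{s,t}=\omega$. There the equation is \eqref{eq:floer} with
\[
H_t=P_t+\frac1\delta\sum_{j=1}^mG^j_{1,(t-t_j)/\delta},
\]
and $\phi^1_H=\psi_m\cdots\psi_1\phi^1_P$ by Lemma~\ref{lem:sikorav}(i).
\end{proof}

\subsection{Colliding strands}

\begin{prop}\label{prop:collide}
Let $u_1,\dots,u_n$ be finite energy solutions of \eqref{eq:floer} over a positive half-cylinder, with pairwise disjoint graphs, and let $\beta=\{u_i(s,\cdot)\}_i$. If all fixed points of $F\phi^1_H$ are non-degenerate, then $\Gamma(\beta)\le\htop(F\phi^1_H)$.
\end{prop}

\begin{proof}
The map $(t,x)\mapsto(t,\phi_H^t(x))$, $t\in[0,1]$, identifies $M_{F\phi_H^1}$ with $M_F$. It turns solutions of \eqref{eq:floer} into holomorphic sections for $(\phi_H^t)^*J_t$, and it preserves energy and $\Gamma$. So we may assume $H=0$.

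We argue by induction on $n$. By (H4), each $u_i$ converges to a fixed point $z_i$. If the $z_i$ are distinct, as happens for $n=1$, then $\beta$ is isotopic to the braid of $\{z_1,\dots,z_n\}$, and (E1) gives the claim. Otherwise we show that two strands are parallel for large $s$. Lemma~\ref{lem:parallel} and the induction hypothesis then finish the proof.

For each pair $i\ne j$ with $z_i=z_j$, let $\lambda_{ij}<0$ be the exponent of $U_j-U_i$ in (H4). Let $\lambda$ be the least of these exponents, and number the strands so that it is attained by a pair containing $1$. Let
\[
\mathcal I=\{j\neq1: z_j=z_1,\ \lambda_{1j}=\lambda\},\qquad v_j=\lim_{s\to\infty}e^{-\lambda s}(U_j-U_1)\quad(j\in\mathcal I).
\]
The $v_j$ are non-zero solutions of one linear ordinary differential equation. They are pairwise distinct, since $v_j=v_l$ would force $\lambda_{jl}<\lambda$. Renumber so that $2\in\mathcal I$ minimizes $|v_j(0)|$. We claim that for large $s$ and all $t$, the segment from $U_1(s,t)$ to $U_2(s,t)$ meets no other strand.

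This is clear for strands with $z_j\ne z_1$. If $z_j=z_1$ and $j\notin\mathcal I\cup\{1\}$, then $\lambda_{1j}>\lambda$. Since non-zero solutions of a linear equation never vanish, $e^{-\lambda s}|U_j-U_1|\to\infty$ uniformly in $t$, whereas $e^{-\lambda s}|U_2-U_1|$ stays bounded.

Now let $j\in\mathcal I\setminus\{2\}$. Suppose that $v_j(t)=c\,v_2(t)$ for some $t$ and some $c\in[0,1]$. Then $v_j=c\,v_2$ identically. This contradicts the choice of $v_2$ if $c<1$, and the distinctness of the $v_j$ if $c=1$. So $v_j(t)$ stays at a positive distance from the segment $[0,v_2(t)]$ for $t\in[0,1]$. The claim follows from the uniform convergence in (H4).

The images of the segments under $\exp^t_{z_1}$ form an annulus in $M_F$, which shows that the first two strands are parallel.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
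Take $\hbar$ from Lemma~\ref{lem:hbar}; then $A<1/3$. A family of disjoint disks, each of area less than $A$, splits into two families of total area at most $2/3$, one of them possibly empty. Indeed, if the total area exceeds $2/3$, put disks into the first family until its area reaches $1/3$. Accordingly, $\Psi=\psi_k\cdots\psi_1$ is a product of $m=2k$ maps as in Proposition~\ref{prop:half}, and $(8m+4)A\le20kA\le\hbar$.

By Sard's theorem there are Hamiltonians $P_\nu\to0$ in $C^\infty$ such that all fixed points of $F\Psi\phi^1_{P_\nu}$ are non-degenerate. For large $\nu$, Propositions~\ref{prop:half} and~\ref{prop:collide} give
\[
\Gamma(F,Y)=\Gamma(\beta_Y)\le\htop(F\Psi\phi^1_{P_\nu}).
\]
Letting $\nu\to\infty$ and using (E4), we obtain $\Gamma(F,Y)\le\htop(F\Psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $\htop(\phi)>0$. The map $\phi^2$ preserves $\omega$, and by (E3) it has a hyperbolic periodic orbit $Y$ with $\Gamma(\phi^2,Y)>2(\htop(\phi)-\varepsilon)$. Let $k$ be twice the period of $Y$ and put $F=\phi^k$. Then $Y$ consists of non-degenerate fixed points of $F$, and
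\[
\Gamma(F,Y)>k\,(\htop(\phi)-\varepsilon).
\]
Let $\hbar$ be given by Theorem~\ref{thm:B}, and set $A(\phi,\varepsilon)=\hbar/(20k)$. If $\psi$ is $A$-supported, then so is each $\psi_j=\phi^{-j}\psi\phi^{j}$, and $(\psi\phi)^k=F\psi_k\cdots\psi_1$. Theorem~\ref{thm:B} now yields
\[
k\,\htop(\psi\circ\phi)=\htop(F\psi_k\cdots\psi_1)\ge\Gamma(F,Y)>k\,(\htop(\phi)-\varepsilon).\qedhere
\]
\end{proof}

\end{document}
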